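\documentclass[reqno,english]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[noadjust]{cite}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sM}{\mathsf M}
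\newcommand{\scM}{\mathscr M}
\newcommand{\GHP}{\mathrm{GHP}}
\newcommand{\selltwo}{\ell^2_{\downarrow}}
\newcommand{\tod}{\xrightarrow{\,\mathrm d\,}}
\newcommand{\topr}{\xrightarrow{\,\mathrm p\,}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Noise sensitivity via single-edge increments]{Noise sensitivity of critical random graphs via single-edge increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resample each edge of the critical random graph $\cG(n,p)$, $p=(1+\lambda n^{-1/3})/n$, with probability $\epsilon$. Lubetzky and Peled (2022) proved that the rescaled component sizes before and after this noise are asymptotically independent if $\epsilon\gg n^{-1/3}$, and asymptotically equal if $\epsilon\ll n^{-1/3}$. They also obtained an analog for the components viewed as measured metric spaces.

We give a short proof of both theorems, covering all $\epsilon\gg n^{-1/3}$ in each. For a family of test functions that determines the scaling limit, a first moment computation shows that the covariance at noise level $t$ has derivative $O(n^{1/3}(1+tn^{1/3})^{-2})$. Integrating over $[\epsilon,1]$ gives sensitivity, and integrating over $[0,\epsilon]$ gives stability. No concentration estimates or limit theorems for weighted random graphs are needed.
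\end{abstract}

\maketitle

\section{Introduction}

Benjamini, Kalai and Schramm~\cite{BKS99} called a sequence of functions of independent bits \emph{noise sensitive} if resampling a small fraction of the bits makes the new value asymptotically uncorrelated with the old one. In this paper the bits are the edge indicators of the Erd\H{o}s--R\'enyi graph $G_n\sim\cG(n,p)$ in its critical window,
\begin{equation}\label{eq:p}
p=(1+\lambda n^{-1/3})/n\qquad\mbox{for a fixed $\lambda\in\R$}\,.
\end{equation}
We write $G_n^\epsilon$ for the graph obtained when each indicator is, independently with probability $\epsilon$, replaced by a fresh Bernoulli($p$) variable.

Lubetzky and Steif~\cite{LS15} showed that the presence of a cycle with length of order $n^{1/3}$ is sensitive once $\epsilon\gg n^{-1/3}$. For the size of the largest component, Roberts and \c{S}eng\"ul~\cite{RS18} proved sensitivity when $\epsilon\gg n^{-1/6}$ and conjectured that $\epsilon\gg n^{-1/3}$ suffices. The conjecture was settled by Lubetzky and Peled~\cite{LP22}, and the intermediate regime $\epsilon\asymp n^{-1/3}$ was described by Rossignol~\cite{Ros21}. Our aim is to give a simpler proof of the results of~\cite{LP22}.

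For a graph $G$ on $[n]=\{1,\ldots,n\}$, list its components $\cC_1(G),\cC_2(G),\ldots$ by decreasing size, breaking ties by any fixed rule, and put
\[ \bX(G)=\big(n^{-2/3}|\cC_j(G)|\big)_{j\geq1}\,.\]
Padded with zeros, this is a point of the space $\selltwo$ of nonnegative, nonincreasing, square-summable sequences. Aldous~\cite{Aldous97} proved that
\begin{equation}\label{eq:aldous}
\bX(G_n)\tod\bxi(\lambda)\qquad\mbox{in $(\selltwo,\|\cdot\|_2)$}\,,
\end{equation}
where $\bxi(\lambda)$ lists the lengths of the excursions of $W^{(\lambda)}_s=B_s+\lambda s-s^2/2$ above its running minimum, $B$ being a standard Brownian motion.

\begin{maintheorem}[{\cite[Thm.~1]{LP22}}]\label{thm:1}
Let $G_n\sim\cG(n,p)$ with $p$ as in~\eqref{eq:p}, and let $\epsilon=\epsilon(n)\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\epsilon^3n\to\infty$, then $(\bX(G_n),\bX(G_n^\epsilon))\tod(\bxi,\bxi')$ in $\selltwo\times\selltwo$, where $\bxi,\bxi'$ are independent and distributed as $\bxi(\lambda)$.
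\item If $\epsilon^3n\to0$, then $\|\bX(G_n)-\bX(G_n^\epsilon)\|_2\topr0$.
\end{enumerate}
\end{maintheorem}

The proof of Part~(i) in~\cite{LP22} realizes $G_n$ and $G_n^\epsilon$ as two independent sprinklings over a subcritical \emph{common core}, and identifies the limit law of $\bX(G_n)$ given a typical core. This takes Aldous's limit theorem for weighted random graphs~\cite[Prop.~4]{Aldous97}, whose hypotheses are checked through the mean and variance estimates of~\cite{JL08} and a bound on the largest subcritical component. Part~(ii) is proved by a separate argument. The recent works~\cite{BBR26,FKR26} on exceptional times also pass through a concentrated core and a weighted graph.

We keep the common core, but do not determine any conditional limit law. Instead we differentiate in the noise parameter. The derivative of $\cov(f(G_n),g(G_n^t))$ involves only the increments of $f$ and $g$ under the addition of one edge, and an upper bound on these, correct up to a constant, is all that is needed. We choose test functions for which joining components of rescaled sizes $x$ and $y$ has an effect $O(xy)$. A first moment computation over the core then yields
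\begin{equation}\label{eq:intro}
\Big|\frac{d}{dt}\cov\big(f(G_n),g(G_n^t)\big)\Big|=O\bigg(\frac{n^{1/3}}{(1+tn^{1/3})^2}\bigg)\qquad(0\leq t\leq1)\,.
\end{equation}
The right-hand side has a bounded integral, almost all of which comes from $t\asymp n^{-1/3}$. Both parts of Theorem~\ref{thm:1} follow from this.

The same estimate handles the geometry of the components. Let $(\scM,d_\GHP)$ be the space of compact metric spaces carrying a finite measure, up to measure-preserving isometry, with the Gromov--Hausdorff--Prokhorov distance. Let $\sM_j(G)\in\scM$ be $\cC_j(G)$ with edges of length $n^{-1/3}$ and vertices of mass $n^{-2/3}$. Put $\bM(G)=(\sM_j(G))_{j\geq1}$, padded with the massless one-point space $\mathsf Z$. Define
\[ d^4_\GHP(\bM,\bM')=\Big(\sum_jd_\GHP(\sM_j,\sM_j')^4\Big)^{1/4}\,,\]
and let $\bbL_4$ be the Polish space of sequences at finite distance from $(\mathsf Z,\mathsf Z,\ldots)$. Addario-Berry, Broutin, Goldschmidt and Miermont~\cite[Thm.~4.1]{ABGM17}, building on~\cite{ABG12}, proved that
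\begin{equation}\label{eq:abgm}
\bM(G_n)\tod\fM(\lambda)=(\fM_j(\lambda))_{j\geq1}\qquad\mbox{in $(\bbL_4,d^4_\GHP)$}\,.
\end{equation}
Here $\fM_j(\lambda)$ is a real tree coded by the $j$-th longest excursion of $W^{(\lambda)}$, with finitely many pairs of points identified. In particular it is a continuous image of the excursion interval, and its measure is the image of Lebesgue measure.

\begin{maintheorem}[\cite{LP22,Fri21}]\label{thm:2}
Let $G_n\sim\cG(n,p)$ with $p$ as in~\eqref{eq:p}, and let $\epsilon=\epsilon(n)\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\epsilon^3n\to\infty$, then $(\bM(G_n),\bM(G_n^\epsilon))\tod(\fM,\fM')$ in $\bbL_4\times\bbL_4$, where $\fM,\fM'$ are independent and distributed as $\fM(\lambda)$. In particular, for every $j$ the pair $(\sM_j(G_n),\sM_j(G_n^\epsilon))$ tends in law to two independent copies of $\fM_j(\lambda)$.
\item If $\epsilon^3n\to0$, then $d^4_\GHP(\bM(G_n),\bM(G_n^\epsilon))\topr0$.
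\end{enumerate}
\end{maintheorem}

In~\cite{LP22}, Part~(i) is proved for $\epsilon\geq n^{-1/3+\delta}$, using the universality theorem of~\cite{BBSW14} and concentration of the average distance in the core. The remaining range is due to Frilet~\cite{Fri21} (we follow the account in~\cite[\S1.2]{IP23}). Here Theorem~\ref{thm:2} only requires a larger family of test functions in~\eqref{eq:intro}. The only results on random graphs that we quote are~\eqref{eq:aldous} and~\eqref{eq:abgm}. They concern a single graph, and serve to define the limits in the two theorems.

Several of our tools come from earlier work. The derivative formula is standard. Tassion and Vanneuville~\cite[\S3]{TV23} call it the dynamical Margulis--Russo formula and base on it their proof of sharp noise sensitivity for planar percolation; see also~\cite{Cha14}. The closest precedent for the computation in~\S\ref{sec:core} is due to Israeli and Peled~\cite[Lem.~3.1, Claim~3.2]{IP23}. To count the edges lying on a cycle both before and after the noise, they expose the common clusters of the two endpoints and the graph outside these clusters, as we do in Lemma~\ref{lem:sprinkle}. Their work takes Theorems~\ref{thm:1} and~\ref{thm:2} as input, and our point is that a computation of this kind suffices to prove them. The test functions of~\S\ref{sec:thm2} are built from the polynomials of~\cite{GPW09}, in the exponential form used in~\cite{EM17}.

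Section~\ref{sec:general} contains the derivative formula and the passage from test functions to limit laws. The estimate~\eqref{eq:intro} is proved in Section~\ref{sec:core}. Theorem~\ref{thm:1} is deduced from it in Section~\ref{sec:thm1}, and Theorem~\ref{thm:2} in Section~\ref{sec:thm2}.

\section{Differentiating the covariance given a common core}\label{sec:general}

All graphs are on $[n]$, and $e$ ranges over all $\binom n2$ pairs of vertices. For a real function $f$ of a graph, write
\[ \nabla_ef(G)=f(G\cup\{e\})-f(G)\,,\]
which vanishes when $e\in G$. Let $G\sim\cG(n,p)$ with $0<p<1$, and let $0\leq t\leq1$. The pairs $(\one_{e\in G},\one_{e\in G^t})$ are i.i.d., with law $\pi_t$ given by
\begin{equation}\label{eq:law}
\begin{gathered}
\pi_t(0,1)=\pi_t(1,0)=tp(1-p)\,,\\
\pi_t(0,0)=(1-p)(1-tp)\,,\qquad\pi_t(1,1)=p-tp(1-p)\,.
\end{gathered}
\end{equation}

\begin{observation}[{\cite[Obs.~2.1]{LP22}}]\label{obs:core}
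Let $H\sim\cG(n,p_0)$ and $R,R'\sim\cG(n,p_1)$ be independent, where $p_0=p(1-t)/(1-tp)$ and $p_1=tp$. Then $(H\cup R,H\cup R')$ has the law of $(G,G^t)$.
\end{observation}
\begin{proof}
A given edge is missing from $H\cup R$ with probability $(1-p_0)(1-p_1)=1-p$, and likewise for $H\cup R'$. It is missing from both with probability $(1-p)(1-tp)$. These probabilities determine~\eqref{eq:law}.
\end{proof}

From now on $G=H\cup R$ and $G^t=H\cup R'$, so that $G,G^t$ are i.i.d.\ given the core~$H$.

\begin{lemma}\label{lem:deriv}
For any real functions $f,g$, the polynomial $c(t)=\cov(f(G),g(G^t))$ satisfies
\[ c'(t)=-\frac p{1-tp}\sum_e\E\big[\nabla_ef(G)\,\nabla_eg(G^t)\big]\,.\]
\end{lemma}
\begin{proof}
Let $D_ef(G)=f(G\cup\{e\})-f(G\setminus\{e\})$. Differentiating the product measure one factor at a time, we get from~\eqref{eq:law} that
\[ c'(t)=-p(1-p)\sum_e\E\big[D_ef(G)\,D_eg(G^t)\big]\,.\]
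Now $\nabla_ef(G)=\one_{e\notin G}D_ef(G)$, and $D_ef,D_eg$ do not depend on the state of $e$. Hence $\E[\nabla_ef(G)\nabla_eg(G^t)]=\pi_t(0,0)\,\E[D_ef(G)D_eg(G^t)]$.
\end{proof}

Conditioning on $H$ gives the form that we will use.

\begin{corollary}\label{cor:deriv}
If $|\nabla_ef|\leq Kb_e$ and $|\nabla_eg|\leq Kb_e$ pointwise, for a constant $K$ and functions $b_e$, then
\[ |c'(t)|\leq\frac{K^2p}{1-p}\,I(t)\,,\qquad\mbox{where}\qquad I(t):=\sum_e\E\Big[\E[b_e(G)\mid H]^2\Big]\,.\]
\end{corollary}

The next lemma reduces both theorems to second moment statements about test functions.

\begin{lemma}\label{lem:soft}
Let $Y_n,Y_n'$ be random elements of a complete separable metric space $(\bbS,d)$, each converging in distribution to $Y$. Let $\cF$ be a countable family of continuous functions $\bbS\to[0,1]$ that is closed under products and separates the points of a Borel set $\bbS_0$ with $\P(Y\in\bbS_0)=1$.
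\begin{enumerate}[(i)]
\item If $\cov(f(Y_n),g(Y_n'))\to0$ for all $f,g\in\cF$, then $(Y_n,Y_n')$ converges in distribution to two independent copies of $Y$.
\item If $\E[(f(Y_n)-f(Y_n'))^2]\to0$ for all $f\in\cF$, then $d(Y_n,Y_n')\topr0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(Y_n,Y_n')$ are tight, so it is enough to identify an arbitrary subsequential limit $(Z,Z')$. Both $Z$ and $Z'$ have the law of $Y$, and so lie in $\bbS_0$ a.s. The map $T=(f)_{f\in\cF}$ from $\bbS_0$ to $[0,1]^\cF$ is a Borel injection. It therefore has a Borel inverse on its image, by the Lusin--Souslin theorem~\cite[\S15.A]{Kec95}.

In case~(i), $\E[f(Z)g(Z')]=\E[f(Z)]\,\E[g(Z')]$ for all $f,g\in\cF$. As $\cF$ is closed under products, all mixed moments of the bounded sequences $T(Z),T(Z')$ factorize. So these sequences are independent, and hence so are $Z,Z'$. In case~(ii), $T(Z)=T(Z')$ a.s., and so $Z=Z'$ a.s.
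\end{proof}

\section{Edge increments over the subcritical core}\label{sec:core}

Let $p$ be as in~\eqref{eq:p}. Throughout, $n$ is large enough in terms of $\lambda$, and $C$ denotes constants that depend only on $\lambda$. For $\bx\in\selltwo$ and $k\geq2$ write $\sigma_k(\bx)=\sum_jx_j^k$, and abbreviate $\sigma_k(G)=\sigma_k(\bX(G))$. Let $\cC_G(u)$ be the component of the vertex $u$ in $G$. For $e=uv$, define
\[
\kappa_e(G)=\begin{cases}n^{-4/3}\,|\cC_G(u)|\,|\cC_G(v)|&\mbox{if $\cC_G(u)\neq\cC_G(v)$}\,,\\[2pt]
1\wedge n^{-1/3}\dist_G(u,v)&\mbox{if $\cC_G(u)=\cC_G(v)$}\,,\end{cases}
\qquad b_e(G)=\frac{\kappa_e(G)}{(1+\sigma_2(G))^2}\,.
\]
We call $f$ \emph{$K$-regular} if $|\nabla_ef(G)|\leq Kb_e(G)$ for every graph $G$ and every $e$. The denominator in $b_e$ will spare us any moment estimate for the critical graph.

\begin{proposition}\label{prop:main}
If $f,g$ are $K$-regular and $0\leq\epsilon\leq1$, then
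\begin{align}
\big|\cov(f(G_n),g(G_n^\epsilon))\big|&\leq\frac{CK^2}{1+\epsilon n^{1/3}}\,,\label{eq:sens}\\
\E\big[(f(G_n)-f(G_n^\epsilon))^2\big]&\leq CK^2\,\epsilon n^{1/3}\,.\label{eq:stab}
\end{align}
\end{proposition}

We will bound the quantity $I(t)$ of Corollary~\ref{cor:deriv} in terms of $\tau:=tn^{1/3}$. For bounded $\tau$ a deterministic estimate is enough.

\begin{lemma}\label{lem:det}
Every graph $G$ satisfies $\sum_eb_e(G)^2\leq n^{4/3}$.
\end{lemma}
\begin{proof}
Pairs within a component contribute at most $\sum_j|\cC_j|^2=n^{4/3}\sigma_2$ to $\sum_e\kappa_e^2$. The other pairs contribute at most $n^{-8/3}(\sum_j|\cC_j|^3)^2=n^{4/3}\sigma_3^2\leq n^{4/3}\sigma_2^3$. Finally, $\sigma_2+\sigma_2^3\leq(1+\sigma_2)^4$.
\end{proof}

For large $\tau$ we average first over the sprinkled edges and then over the core. In the next two lemmas $e=uv$, and $A=\cC_H(u)$, $B=\cC_H(v)$ are the core components of its endpoints.

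\begin{lemma}\label{lem:sprinkle}
If $\tau\geq1$, then
\[ \E[b_e(G)\mid H]\leq\begin{cases}8\tau^2n^{-4/3}|A||B|&\mbox{if $A\neq B$}\,,\\ n^{-1/3}\dist_H(u,v)&\mbox{if $A=B$}\,.\end{cases}\]
\end{lemma}
\begin{proof}
The second case is immediate from $H\subseteq G$, so assume $A\neq B$. Condition on $H$ and also on the subgraph of $G$ induced on $[n]\setminus(A\cup B)$. Let $D_1,D_2,\ldots$ be the components of this subgraph, and note that
\[ S:=n^{-4/3}\sum_i|D_i|^2\leq\sigma_2(G)\,.\]
Let $N_0$ count the edges of $G$ between $A$ and $B$. For $i\geq1$, let $N_i$ count those between $A$ and $D_i$, and $N_i'$ those between $B$ and $D_i$. No such edge is in $H$, so under the conditioning these counts are independent, with means $p_1|A||B|$, $p_1|A||D_i|$ and $p_1|B||D_i|$. Put
\[ U=|A|+\sum_{i\geq1}N_i|D_i|\,,\qquad V=|B|+\sum_{i\geq1}N_i'|D_i|\,,\qquad W=N_0+\sum_{i\geq1}N_iN_i'\,.\]

If $u,v$ are not connected in $G$, then $\cC_G(u)$ consists of $A$ and the $D_i$ adjacent to it. Thus $|\cC_G(u)|\leq U$, and similarly $|\cC_G(v)|\leq V$. If they are connected, a shortest path from $A$ to $B$ is a single edge or has its interior in one $D_i$, and so $W\geq1$. In either case
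\[ b_e(G)\leq\frac{n^{-4/3}UV+W}{(1+S)^2}\,.\]
Write $m=p_1n^{4/3}$. By independence, the numerator has conditional mean
\[ n^{-4/3}|A||B|\big((1+mS)^2+m+m^2S\big)\,.\]
Since $m=\tau np\leq2\tau$ and $\tau\geq1$, both $(1+mS)^2$ and $m+m^2S$ are at most $4\tau^2(1+S)^2$. The resulting bound depends only on $H$, and the lemma follows.
\end{proof}

The following is an instance of the tree-graph bounds of Aizenman and Newman~\cite{AN84}.

\begin{lemma}\label{lem:tree}
If $\tau\geq2|\lambda|+2$, then
\[ \E\big[|A|^2|B|^2\one_{A\neq B}\big]\leq64\,t^{-6}\qquad\mbox{and}\qquad\E\Big[\sum_{w\in A}\dist_H(u,w)^2\Big]\leq16\,t^{-3}\,.\]
\end{lemma}
\begin{proof}
The core is subcritical:
\[ \rho:=np_0\leq(1-t)\frac{np}{1-p}\leq1-t+(|\lambda|+1)n^{-1/3}\leq1-t/2\,.\]
The expected number of paths of length $k$ from $u$ in $H$ is at most $\rho^k$. So the second expectation is at most $\sum_kk^2\rho^k\leq2(1-\rho)^{-3}$.

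For any $y,z\in A$, the core contains a \emph{tripod}: three paths, possibly of length zero, that lead from a common vertex to $u,y,z$ and are otherwise disjoint. Given the three lengths, with sum $k$, there are at most $n^k$ possible tripods at $u$, each with $k$ edges. On the event $A\neq B$, the quantity $|A|^2|B|^2$ is at most the number of pairs of vertex-disjoint tripods in $H$, one at $u$ and one at $v$. Summing over the six lengths bounds the first expectation by $(\sum_k\rho^k)^6=(1-\rho)^{-6}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Jensen's inequality and Lemma~\ref{lem:det}, $I(t)\leq n^{4/3}$ for all $t$. When $\tau\geq2|\lambda|+2$, Lemmas~\ref{lem:sprinkle} and~\ref{lem:tree} give
\[ I(t)\leq n^2\cdot\big(8\tau^2n^{-4/3}\big)^2\cdot64\,t^{-6}+n\cdot n^{-2/3}\cdot16\,t^{-3}=n^{4/3}\big(2^{12}\tau^{-2}+16\,\tau^{-3}\big)\,.\]
Hence $I(t)\leq Cn^{4/3}(1+\tau)^{-2}$ for all $t$, and Corollary~\ref{cor:deriv} yields
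\[ |c'(t)|\leq\frac{CK^2n^{1/3}}{(1+tn^{1/3})^2}\qquad(0\leq t\leq1)\,.\]
As $c(1)=0$, integrating over $[\epsilon,1]$ gives~\eqref{eq:sens}. For $g=f$, the left-hand side of~\eqref{eq:stab} equals $2(c(0)-c(\epsilon))$, and integrating over $[0,\epsilon]$ gives~\eqref{eq:stab}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

\subsection{Test functions of the component sizes}
Regular functions are easy to produce by exponentiation.

\begin{lemma}\label{lem:exp}
Let $\Psi\geq0$ be a function of a graph such that, for some constant $a$ and all $e$,
\begin{equation}\label{eq:poly}
0\leq\nabla_e\Psi\leq a(1+\sigma_2)^a\,\kappa_e\,.
\end{equation}
Then $f=\exp(-\sigma_2-\Psi)$ is $K$-regular, where $K$ depends only on $a$.
\end{lemma}
\begin{proof}
We have $0\leq\nabla_e\sigma_2\leq2\kappa_e$, so
\[ |\nabla_ef|=f\cdot\big(1-\exp(-\nabla_e\sigma_2-\nabla_e\Psi)\big)\leq\exp(-\sigma_2)\big(2+a(1+\sigma_2)^a\big)\kappa_e\,.\]
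The coefficient of $\kappa_e$ is at most $K(1+\sigma_2)^{-2}$.
\end{proof}

Condition~\eqref{eq:poly} is preserved under finite sums, with a larger $a$. It holds for $\Psi=\sigma_k$, $k\geq2$, with $a$ independent of $n$. Indeed, an edge within a component does not change $\sigma_k$. An edge joining components of rescaled sizes $x,y\leq\sigma_2^{1/2}$ increases it by
\begin{equation}\label{eq:merge}
(x+y)^k-x^k-y^k\leq2^kxy\,(x\vee y)^{k-2}\leq2^k\sigma_2^{(k-2)/2}\,\kappa_e\,.
\end{equation}

Let $\cF$ consist of the functions
\[ f=\exp(-\sigma_2-\sigma_{k_1}-\cdots-\sigma_{k_r})\qquad(r\geq0\,,\ k_1,\ldots,k_r\in\{2,3,\ldots\})\]
on $\selltwo$. This family is countable and closed under products. Its members are continuous, since $\|\cdot\|_k\leq\|\cdot\|_2$. By Lemma~\ref{lem:exp}, for each $f\in\cF$ the function $f\circ\bX$ is $K$-regular with $K$ independent of $n$.

The family $\cF$ also separates the points of $\selltwo$. Its values at $\bx$ determine $\sigma_k(\bx)$ for all $k\geq2$. These are the moments of the finite, compactly supported measure $\sum_jx_j^2\delta_{x_j}$, so they determine this measure, and hence $\bx$.

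\subsection{Noise sensitivity and stability}
Apply Lemma~\ref{lem:soft} with $\bbS=\bbS_0=\selltwo$, $Y_n=\bX(G_n)$ and $Y_n'=\bX(G_n^\epsilon)$, both of which converge in distribution to $\bxi(\lambda)$ by~\eqref{eq:aldous}. If $\epsilon^3n\to\infty$, then~\eqref{eq:sens} verifies the hypothesis of Lemma~\ref{lem:soft}(i), and Part~(i) of the theorem follows. If $\epsilon^3n\to0$, then~\eqref{eq:stab} verifies that of Lemma~\ref{lem:soft}(ii), which gives Part~(ii).\qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

\subsection{Test functions of the metric spaces}
We work in the closed subspace
\[ \bbS=\big\{(\bx,\bM)\in\selltwo\times\bbL_4\,:\;\mbox{$\sM_j$ has total mass $x_j$ for all $j$}\big\}\,,\]
with the sum of the two metrics. The variables $Y_n=(\bX(G_n),\bM(G_n))$ are tight in $\bbS$ by~\eqref{eq:aldous} and~\eqref{eq:abgm}. Since the second coordinate determines the first, they converge in distribution to the element $Y$ of $\bbS$ whose second coordinate is $\fM(\lambda)$.

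For a finite loopless multigraph $F$ on $k\geq2$ vertices and $\sM=(M,d,\mu)\in\scM$, define
\[ \Phi_F(\sM)=\int_{M^k}\exp\Big(-\sum_{il\in E(F)}d(z_i,z_l)\Big)\,\mu(dz_1)\cdots\mu(dz_k)\,.\]
On $\bbS$, put $\Psi_F(\bx,\bM)=\sum_j\Phi_F(\sM_j)$. If $F$ has no edges, then $\Psi_F=\sigma_k$. Let $\cF$ now consist of the functions
\[ f=\exp(-\sigma_2-\Psi_{F_1}-\cdots-\Psi_{F_r})\qquad(r\geq0)\,.\]
Again this family is countable and closed under products.

Its members are continuous. Indeed, a convergent sequence in $\scM$ and its limit can be embedded isometrically in one space so that the sets converge in Hausdorff distance and the measures converge weakly. Thus $\Phi_F$ is continuous. Moreover $0\leq\Phi_F(\sM_j)\leq x_j^k$, so the tail of the series $\Psi_F$ is uniformly small along any sequence for which $\bx$ converges in $\ell^2$.

\begin{lemma}\label{lem:metric-reg}
For each $f\in\cF$, the function $G\mapsto f(\bX(G),\bM(G))$ is $K$-regular with $K$ independent of $n$.
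\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exp}, it is enough to check~\eqref{eq:poly} for $\Psi_F$. As a function of $G$, this is a sum over the $k$-tuples of vertices lying in a common component, and each tuple contributes at most $n^{-2k/3}$.

Suppose that $e=uv$ joins two components, of rescaled sizes $x$ and $y$. Distances within each of them are unchanged, so the only effect is to add the tuples that meet both. Hence $0\leq\nabla_e\Psi_F\leq(x+y)^k-x^k-y^k$, and~\eqref{eq:merge} applies.

Suppose that $u,v$ lie in one component, of rescaled size $x$. Adding $e$ decreases each graph distance in it by at most $\dist_G(u,v)$. The integrand in $\Phi_F$ takes values in $[0,1]$, so it increases by at most $|E(F)|\,\kappa_e$. Hence
\[ 0\leq\nabla_e\Psi_F\leq x^k|E(F)|\,\kappa_e\leq|E(F)|\,\sigma_2^{k/2}\kappa_e\,.\qedhere\]
\end{proof}

Let $\bbS_0\subseteq\bbS$ be the set on which $x_1>x_2>\cdots>0$ and the measure of every $\sM_j$ has full support. This is a Borel set: full support means that the infimum of the masses of the closed balls of radius $1/i$ is positive for every $i$, and this infimum is upper semicontinuous on $\scM$.

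\begin{lemma}\label{lem:metric-sep}
We have $\P(Y\in\bbS_0)=1$, and $\cF$ separates the points of $\bbS_0$.
\end{lemma}
\begin{proof}
The measure of $\fM_j(\lambda)$ is the image of Lebesgue measure under a continuous surjection from an interval, so it has full support. For Brownian motion, the lengths of the excursions above the running minimum are the jumps of a stable subordinator. So a.s.\ infinitely many of them are completed by any positive time, and no two are equal. By the Cameron--Martin theorem, the same holds for $W^{(\lambda)}$ on every bounded time interval. All excursions of $W^{(\lambda)}$ are finite, and so $Y\in\bbS_0$ a.s.

Now let $(\bx,\bM)\in\bbS_0$. The values of the functions in $\cF$ determine every $\Psi_F(\bx,\bM)$, and in particular they determine $\bx$, as in~\S\ref{sec:thm1}. Adding $i\geq0$ isolated vertices to $F$ turns $\Psi_F$ into $\sum_j\Phi_F(\sM_j)x_j^i$. These are the moments of the finite, compactly supported measure $\sum_j\Phi_F(\sM_j)\delta_{x_j}$. Since the $x_j$ are distinct, we recover $\Phi_F(\sM_j)$ for all $F$ and $j$.

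Let $z_1,z_2,\ldots$ be i.i.d.\ points of $\sM_j$ sampled from its normalized measure. The numbers $\Phi_F(\sM_j)/x_j^{|V(F)|}$ are the mixed moments of the bounded variables $\exp(-d(z_i,z_l))$, so they determine the law of the array $(d(z_i,z_l))_{i,l\geq1}$. By Gromov's reconstruction theorem (\cite[\S3$\frac12$.5]{Gro99}; see also~\cite[Prop.~2.6]{GPW09}), this law determines a compact metric space with a fully supported probability measure, up to measure-preserving isometry. Together with $x_j$, it therefore determines $\sM_j$.
\end{proof}

\subsection{Noise sensitivity and stability}
Let $Y_n'=(\bX(G_n^\epsilon),\bM(G_n^\epsilon))$, which has the law of $Y_n$. By Lemma~\ref{lem:metric-sep} we are in the setting of Lemma~\ref{lem:soft}, and by Lemma~\ref{lem:metric-reg} we may apply Proposition~\ref{prop:main} to all $f,g\in\cF$. If $\epsilon^3n\to\infty$, then~\eqref{eq:sens} shows that $(Y_n,Y_n')$ converges in distribution to two independent copies of $Y$. If $\epsilon^3n\to0$, then~\eqref{eq:stab} shows that the distance between $Y_n$ and $Y_n'$ tends to $0$ in probability. Projecting to $\bbL_4$ gives Parts~(i) and~(ii), respectively.\qed

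\end{document}
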